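# Sharp error bounds for the truncated Nyström approximation of symmetric indefinite matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakatsukasa and Park proposed the rank-$r$ approximation $AX[X^TAX]_r^\dagger X^TA$ for a symmetric indefinite matrix $A$. Their error bound concerns a different approximation, built from the eigenvectors of $A$, and is conditional on a spectral decay event. We analyse the algorithm itself. For a Gaussian sketch with $s\ge r+2$ columns, the worst-case ratio of its expected nuclear-norm error to the best rank-$r$ error is $1+\Theta(\sqrt{rs}/(s-r))$. No assumption on the spectrum is needed. For $s\le r+1$ the ratio is unbounded. Truncating in two stages improves the ratio to $1+\Theta(r/(s-r))$, which is the optimal Nyström rate even for positive semidefinite matrices.

## 1. Introduction

Let $\sigma_1(M)\ge\sigma_2(M)\ge\cdots$ be the singular values of $M$, and put $\tau_r(M)=\sum_{j>r}\sigma_j(M)$. We write $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ for the spectral, Frobenius and nuclear norms. For symmetric $M$, the matrix $[M]_r$ keeps $r$ eigenvalues of largest modulus, so $\|M-[M]_r\|_*=\tau_r(M)$.

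Throughout, $A\in\mathbb R^{n\times n}$ is symmetric, $\sigma_j=\sigma_j(A)$ and $\tau_r=\tau_r(A)$. The sketch $X\in\mathbb R^{n\times s}$ is Gaussian, meaning that its entries are independent standard normals. For $1\le r\le s$ put
$$W=X^TAX,\qquad N_r=AX\,[W]_r^\dagger\,X^TA,\qquad p=s-r .$$
The letters $C,c$ denote positive absolute constants.

### 1.1 Previous results

**Indefinite matrices.** Nakatsukasa and Park [1] proposed $N_r$. Their main theorem takes $s=c_2r$ with $1<c_1<c_2$ and constructs a projector $P$ from the eigenvectors of $A$. For fixed $c_1,c_2$ it gives
$$\mathbb E\big[\|A-AX(PWP)^\dagger X^TA\|_*\ \big|\ \Omega_F\big]\le \tau_r+O(\sqrt r)\,\tau_{c_1r},\tag{1}$$
where the event $\Omega_F$ is likely when the spectrum decays rapidly. They leave the analysis of $N_r$ open.

Chen, Nakatsukasa, Narendran and Park [2] noted this gap in August 2026. They proposed a different core matrix, computed by sketched least squares. With constant probability, its nuclear error is within a factor $1+O(\sqrt r)$ of that of the exact least-squares core for the given columns. Bhattacharjee, Musco and Rutkowski [3] proved additive spectral-norm bounds, such as $\varepsilon\|A\|_F$, for a truncated Nyström method based on column sampling.

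**Positive semidefinite (psd) matrices.** Here $\mathbb E\|A-[N_s]_r\|_*\le(1+\frac r{p-1})\tau_r$, by Tropp, Yurtsever, Udell and Cevher [4]. Epperly and Webber [5] showed that, as $n\to\infty$, no oblivious sketch improves this factor, even for $N_s$. For psd $A$, a high-probability $(1+\varepsilon)$ bound for $N_r$ with $s=O(r/\varepsilon^2)$ follows by applying projection-cost preservation [6] to $A^{1/2}$. These arguments all use the square root of $A$.

**Two independent sketches.** The generalized Nyström method is well understood for arbitrary matrices; see [5, §4] and the references there. Its analysis uses the independence of the left and right sketches, so it does not apply to $W$.

### 1.2 New results

**Theorem 1.** Let $r\ge1$ and $p=s-r\ge2$. For every symmetric $A$,
$$\mathbb E\|A-N_r\|_*\le\Big(1+C\,\frac{\sqrt{rs}}{p}\Big)\tau_r,\tag{2}$$
$$\mathbb E\|A-N_r\|\le C\,\frac sp\Big(\sigma_{r+1}+\frac{\tau_r}p\Big).\tag{3}$$
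Conversely, the supremum of $\mathbb E\|A-N_r\|_*/\tau_r$ over psd matrices of all sizes with $\tau_r>0$ is at least $1+c\sqrt{rs}/p$. For $p\in\{0,1\}$ this supremum is infinite.

Note that $N_r=AX(PWP)^\dagger X^TA$, where $P$ is the dominant rank-$r$ spectral projector of $W$. So (2) has the form of (1), with a computable projector and no conditioning. It has three consequences:

- The choice $s\approx1.5r$ recommended in [1] gives a constant factor for every symmetric matrix.
- The choice $s=r+5$, also tested in [1], loses a factor $\Theta(r)$ in the worst case.
- A factor $1+\varepsilon$ with $\varepsilon\le1$ requires, and is achieved by, $s=\Theta(r/\varepsilon^2)$.

A second truncation reduces this to $\Theta(r/\varepsilon)$. It needs no further access to $A$ and costs $O(ns^2)$ operations.

**Theorem 2.** Let $1\le r\le r_1\le s-2$. Put $p_1=s-r_1$, $r_2=r_1+\lfloor(p_1-1)/2\rfloor$ and $\widehat A=[N_{r_2}]_r$. For every symmetric $A$,
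$$\mathbb E\|A-\widehat A\|_*\le\tau_r+C\,\frac s{p_1}\min\Big\{1,\frac r{p_1}\Big\}\tau_{r_1},\qquad 
\mathbb E\|A-\widehat A\|\le\sigma_{r+1}+C\,\frac s{p_1^2}\,\tau_{r_1}.$$
For $r_1=r$ this gives $\mathbb E\|A-\widehat A\|_*\le(1+2Cr/p)\tau_r$, which is sharp up to the constant.

With $r_1=c_1r$ and $s=c_2r$, the nuclear bound reads $\tau_r+O(1)\,\tau_{c_1r}$. This removes from (1) the factor $\sqrt r$, the event $\Omega_F$ and the use of the eigenvectors of $A$.

The dependence on $p$ rests on the following estimate for the core matrix.

**Theorem 3.** For $s>r\ge1$, $k\ge1$ and every symmetric $A$,
$$\big(\mathbb E\,\sigma_{r+1}(W)^k\big)^{1/k}\le C_k\,(p\,\sigma_{r+1}+\tau_r),$$
where $C_k$ depends only on $k$.

For psd $A$ this follows by compressing $W$ to a suitable $p$-dimensional subspace. That argument fails for indefinite $A$, since a small compression does not force small singular values.

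To my knowledge, (2) is the first relative-error bound for $N_r$ on indefinite matrices. The results concern Gaussian sketches in exact arithmetic, and the constants are not optimized.

**Method.** We compare $[W]_r^\dagger$ with a resolvent $(W+it)^{-1}$, whose imaginary part is definite whatever the signs of the eigenvalues. We estimate the resulting error by appending extra Gaussian columns to $X$, in the analysis only. This is close in spirit to leave-one-out error estimation [7]. Resolvents, Schur complements and Gaussian integration by parts are standard tools of random matrix theory.

## 2. Preliminaries

We write $x\lesssim y$ for $x\le Cy$, and $\lesssim_k$ if $C$ may depend on $k$. We put $\mathbb E_k\,\xi=(\mathbb E|\xi|^k)^{1/k}$. Real and imaginary parts of matrices are entrywise.

By rotation invariance, assume $A=\operatorname{diag}(\lambda_j)$ with $|\lambda_j|=\sigma_j$. Padding with zeros, assume $n>2s$.

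If $\tau_r=0$, then $\operatorname{rank}W\le r$ and $N_r=A$ almost surely. So in proving Theorems 1 and 3 we assume $\tau_r>0$. For $s>r$ we then have $\sigma_{r+1}(W)>0$ almost surely, because the leading minor of $W$ of order $r+1$ is a nonzero polynomial in $X$.

We use the following standard facts about a Gaussian matrix $Z$.

**(G1)** For fixed $S,T$, $\ \mathbb E_k\|SZT\|\lesssim_k\|S\|\|T\|_F+\|S\|_F\|T\|$ [8, Props. 10.1, 10.3].

**(G2)** Let $Z$ be $d\times q$ with $d\ge q$. With probability at least $1-2e^{-t^2/2}$, all its singular values are within $\sqrt q+t$ of $\sqrt d$ [9]. Also
$$\mathbb P\Big(\|Z^\dagger\|\ge \frac{e\sqrt d}{d-q+1}\,t\Big)\le t^{-(d-q+1)}.$$
See [8, Prop. A.3]; for $q=1$ this is the usual lower-tail bound for $\chi^2_d$.

**(G3)** If $f$ is a matrix-valued polynomial of degree at most 2, then $\mathbb E_k\|f(Z)\|_F\lesssim_k\mathbb E\|f(Z)\|_F$ [10, §3.2]. If $f$ is scalar and nonzero, then $\mathbb P(|f(Z)|\le\varepsilon\,\mathbb E_2f(Z))\lesssim\sqrt\varepsilon$ [11].

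**Lemma 4.** Let $R,S,B$ be fixed real symmetric matrices, and let $Z,Y$ be Gaussian, where $Y$ has $q$ columns.

(a) $\mathbb E_k\|SZRZ^TS\|\lesssim_k|\operatorname{tr}R|\,\|S\|^2+\|R\|_F\|S\|\|S\|_F+\|R\|\|S\|_F^2$.

(b) $|\operatorname{tr}B|+q\|B\|\lesssim\mathbb E\|Y^TBY\|$.

*Proof.* (a) The mean of the matrix is $(\operatorname{tr}R)S^2$. By Jensen's inequality, the centered part contributes at most $\mathbb E_k\|S(ZRZ^T-Z'RZ'^T)S\|$, where $Z'$ is an independent copy of $Z$. The matrices $Z_\pm=(Z\pm Z')/\sqrt2$ are independent Gaussians, and the last quantity is at most $2\,\mathbb E_k\|SZ_+RZ_-^TS\|$. Applying (G1) to $Z_+$ bounds this, up to a constant, by
$$\|S\|\,\mathbb E_k\|RZ_-^TS\|_F+\|S\|_F\,\mathbb E_k\|RZ_-^TS\|.$$
Now apply (G3) to the first term and (G1) to the second.

(b) The trace bound follows from $\mathbb E\,Y^TBY=(\operatorname{tr}B)I$. Take a unit eigenvector $v$ of $B$ with eigenvalue $\pm\|B\|$, and put $y=Y^Tv$. Then
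$$\mathbb E[Y^TBY\mid y]-\mathbb E[Y^TBY]=\pm\|B\|(yy^T-I).$$
Hence $2\,\mathbb E\|Y^TBY\|\ge\|B\|\,\mathbb E\big|\|y\|^2-1\big|\gtrsim q\|B\|$. ∎

Let $\|M\|_{(r)}=\sum_{j\le r}\sigma_j(M)$ be the Ky Fan norm. It is at most each of $r\|M\|$, $\sqrt r\|M\|_F$ and $\|M\|_*$.

**Lemma 5.** For symmetric $M$ and $B$, $\ \|M-[B]_r\|_*\le\tau_r(M)+4\|M-B\|_{(r)}$.

*Proof.* Let $\delta=\|M-B\|_{(r)}$. Let $P$ be the rank-$r$ projector onto the eigenvectors retained in $[B]_r$, and let $Q=I-P$. Then
$$M-[B]_r=QMQ+P(M-B)+Q(M-B)P .$$
Each of the last two terms has nuclear norm at most $\delta$. The pinching inequality gives $\|QMQ\|_*\le\|M\|_*-\|PMP\|_*$. Finally, $\|PMP\|_*\ge\|B\|_{(r)}-\delta\ge\|M\|_{(r)}-2\delta$. ∎

## 3. The core matrix: proof of Theorem 3

We first show that, when the sketched matrix has rank less than $s$, the trace of the resolvent of the core is controlled by the eigenvalues near zero.

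**Lemma 6.** Let $Z$ be $r\times s$ Gaussian with $r<s$, and let $\Lambda$ be any real diagonal matrix. Let $w_1,\dots,w_s$ be the eigenvalues of $B=Z^T\Lambda Z$. Put
$$m=\sum_j\frac1{w_j+i},\qquad \nu=\sum_j(1+w_j^2)^{-3/2},\qquad\rho=\frac{|m|}{\nu}.$$
Then $\rho\ge1$ and $\mathbb E\rho^k\lesssim_k1$.

*Proof.* Define the functions
$$a=\frac1{1+w^2},\quad u=\frac1{w+i},\quad h=a+2a^2,\quad g=wh=\operatorname{Re}u-\operatorname{Im}u^2 .$$
A subscript $j$ denotes evaluation at $w_j$. Since $B$ is singular and $\operatorname{Im}m=-\sum_j a_j$,
$$1\le\nu\le\sum_ja_j\le|m|\le s.\tag{4}$$

Consider the vector field $V(Z)=Z\,h(B)$ on $\mathbb R^{r\times s}$. It satisfies $\langle Z,V\rangle\ge0$. The derivative of $B$ along $V$ is $2g(B)$, so $\partial_V\operatorname{tr}f(B)=2\sum_jf'(w_j)g_j$. Since $|g|\le3/2$ and $|wa|\le1/2$,
$$|\partial_Vm|\le3|m|,\qquad|\partial_V\nu|\le\tfrac92\nu.\tag{5}$$

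Next we compute $\operatorname{div}V$. The field is equivariant under $Z\mapsto ZO$ for orthogonal $O$, so we may work at a point where $B$ is diagonal. Write $h[x,y]$ for the divided difference, with $h[x,x]=h'(x)$. The formula for the derivative of a matrix function gives
$$\frac{\partial\, h(B)_{lj}}{\partial Z_{\alpha j}}=h[w_l,w_j]\,\Lambda_{\alpha\alpha}\,(Z_{\alpha l}+\delta_{lj}Z_{\alpha j}).$$
Multiply by $Z_{\alpha l}$ and sum over $\alpha,j,l$. Using $g[x,y]=x\,h[x,y]+h(y)$, we get
$$\begin{aligned}\operatorname{div}V&=r\sum_jh_j+\sum_{j,l}w_l\,h[w_l,w_j]+\sum_jw_jh'_j\\&=-(s-r)\sum_jh_j+\sum_{j,l}g[w_l,w_j]+\sum_jw_jh_j'\ \le\ \sum_{j,l}g[w_l,w_j],\end{aligned}$$
because $h\ge0$ and $wh'\le0$.

We have $u[w_l,w_j]=-u_lu_j$, $\ (u^2)[w_l,w_j]=-u_lu_j(u_l+u_j)$, and $u^2=a-2iau$. Therefore
$$\sum_{j,l}g[w_l,w_j]=-\operatorname{Re}m^2+2\operatorname{Im}\Big(m\sum_ju_j^2\Big)=-|m|^2-4\operatorname{Re}\Big(m\sum_ja_ju_j\Big).$$
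Since $|au|=a^{3/2}$, this gives $\operatorname{div}V\le-|m|^2+4|m|\nu$.

For an integer $k\ge0$, let $\varphi=\rho^k/(|m|\nu)$. By (4), $\varphi$ is smooth and bounded. The derivatives of $\varphi$ and $V$ grow at most polynomially. By (4) and (5), $|\partial_V\varphi|\le8(k+1)\varphi\le8(k+1)\rho^k$. Gaussian integration by parts yields
$$0\le\mathbb E\,\varphi\langle Z,V\rangle=\mathbb E[\varphi\operatorname{div}V+\partial_V\varphi]\le-\mathbb E\rho^{k+1}+(8k+12)\,\mathbb E\rho^k .$$
Induction on $k$ finishes the proof. ∎

**Proof of Theorem 3.** Let $\theta=p\sigma_{r+1}+\tau_r$. It suffices to show that, for all $k$ and all $L\ge1$,
$$\mathbb P\big(\sigma_{r+1}(W)>2L^2\theta\big)\lesssim_kL^{-k}.\tag{6}$$
This statement is invariant under scaling of $A$, so assume $\theta=1/L$.

*Step 1: the first $r$ rows.* Let $x_j^T$ be the rows of $X$. Apply Lemma 6 to $B=\sum_{j\le r}\lambda_jx_jx_j^T$, and condition on $x_1,\dots,x_r$. Put $T=2\rho\ge2$. Let $H$ be the number of eigenvalues of $B$ in $[-T,T]$, so $H\ge p$. The other eigenvalues contribute at most $T^{-1}\sum_j a_j\le\nu/2$ to $\nu$. Hence $H\ge\nu/2$, and
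$$\sum_ja_j\le|m|\le TH .$$

Obtain $M_\pm$ from $B$ by replacing each eigenvalue in $[-T,T]$ by $\pm T$. Put $R_\pm=M_\pm^{-1}$. For $|w|>2$ we have $w^{-2}\le\frac54a$ and $|w^{-1}-\operatorname{Re}u|\le a/2$. For all $w$ we have $|\operatorname{Re}u|\le1/2$. Thus
$$\|R_\pm\|\le1,\qquad\|R_\pm\|_F^2\le2TH,\qquad|\operatorname{tr}R_\pm|\le H+\tfrac32|m|\le2TH.\tag{7}$$

*Step 2: the remaining rows.* Put $\ell=H-p$ and write $W=B+W'+W''$. Here $W'$ comes from rows $r+1,\dots,r+\ell$, and $W''=Z^T\Lambda''Z$ comes from all later rows. Conditionally, $Z$ is still Gaussian.

Let $S=|\Lambda''|^{1/2}$. Since $(p+\ell)\sigma_{r+\ell+1}\le\theta$, we have $\|S\|^2\le\theta/H$ and $\|S\|_F^2\le\theta$. Put $K_\pm=SZR_\pm Z^TS$. By Lemma 4(a) and (7), conditionally $\mathbb E_k\|K_\pm\|\lesssim_kT\theta=T/L$.

Now remove the conditioning. By Markov's inequality and Lemma 6, the event
$$\|K_+\|<1,\qquad\|K_-\|<1,\qquad T\le L$$
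fails with probability $\lesssim_kL^{-k}$.

*Step 3: counting eigenvalues.* On this event, for $0\le t\le1$,
$$\det(M_\pm+tW'')=\det M_\pm\cdot\det\big(I+t\operatorname{sgn}(\Lambda'')K_\pm\big)\ne0 .$$
So $M_\pm+W''$ has the same inertia as $M_\pm$.

Since $B-2TI\preceq M_-$, the matrix $B+W''$ has at most $\#\{j:w_j>T\}$ eigenvalues above $2T$. Since $B+2TI\succeq M_+$, it has at most $\#\{j:w_j<-T\}$ eigenvalues below $-2T$. Thus $\sigma_{s-H+1}(B+W'')\le2T$.

Finally, $\operatorname{rank}W'\le\ell$ and $s-H+\ell=r$. Hence $\sigma_{r+1}(W)\le2T\le2L=2L^2\theta$, which proves (6). ∎

Applying Theorem 3 with the ranks $r,r+1,\dots,s-1$ and summing gives
$$\mathbb E_k\,\tau_r(W)\lesssim_kp\,\tau_r.\tag{8}$$

## 4. A complex shift

In this section and the next, $p\ge2$ and $A$ is scaled so that $\tau_r=1$. In particular, $\sigma_{r+j}\le1/j$.

For $t>0$ define
$$\mathcal E(t)=A-AX(W+itI)^{-1}X^TA .$$
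Put
$$\mathcal E=\mathcal E(1),\qquad\mu=\min\{\sigma_r(W),1\},\qquad\Phi=AX(W^2+\mu^2I)^{-1}X^TA .$$
Then $\Phi\succeq0$ and $\operatorname{Im}\mathcal E(\mu)=\mu\Phi$.

### 4.1 A deterministic comparison

**Lemma 7.** We have $\|AX[W]_r^\dagger\|^2\le2\|\Phi\|$, and
$$\|A-N_r\|\le\|\mathcal E\|+(2+\sigma_{r+1}(W))\|\Phi\|,$$
$$\|A-N_r\|_*\le\|\mathcal E\|_*+2\operatorname{tr}\Phi+\tau_r(W)\|\Phi\|.$$

*Proof.* Let $(w_j,v_j)$ be orthonormal eigenpairs of $W$, in order of decreasing modulus. Put $f_j=AXv_j/(w_j^2+\mu^2)^{1/2}$, so that $\Phi=\sum_jf_jf_j^T$. For $j\le r$ we have $w_j^2+\mu^2\le2w_j^2$, which gives the first claim.

Next, $A-N_r=\mathcal E+\sum_j\gamma_jf_jf_j^T$, where
$$\gamma_j=(w_j^2+\mu^2)\Big(\frac1{w_j+i}-\frac1{w_j}\Big)\quad(j\le r),\qquad\gamma_j=\frac{w_j^2+\mu^2}{w_j+i}\quad(j>r).$$
Thus $|\gamma_j|\le2$ for $j\le r$, and $|\gamma_j|\le1+|w_j|$ for $j>r$. The sum has spectral norm at most $\max_j|\gamma_j|\,\|\Phi\|$. Its nuclear norm is at most $\sum_j|\gamma_j|\|f_j\|^2$, and $\|f_j\|^2\le\|\Phi\|$. ∎

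### 4.2 Appending columns

**Proposition 8.** With $\alpha=11/10$,
$$\mathbb E_\alpha\operatorname{tr}\Phi\lesssim\frac sp,\qquad\mathbb E_\alpha\|\Phi\|+\mathbb E_\alpha\|\mathcal E\|\lesssim\frac s{p^2}.$$

*Proof.* Let $q=\max\{1,\lfloor p/3\rfloor\}$, so $q\ge p/5$. Let $Y$ be an $n\times q$ Gaussian matrix independent of $X$, and put $W_+=[X\ Y]^TA[X\ Y]$. Let $J$ consist of the last $q$ columns of $I_{s+q}$. Define
$$\Gamma(t)=J^T\,t^2(W_+^2+t^2I)^{-1}J,\qquad\xi=\|\Gamma(\mu)^{-1}\| .$$
Then $0\prec\Gamma(t)\preceq I$, and $\Gamma(t)$ increases with $t$.

The Schur complement formula gives
$$\big(itI+Y^T\mathcal E(t)Y\big)^{-1}=J^T(W_++itI)^{-1}J=:G .$$
The matrix $G$ is complex symmetric with imaginary part $-\Gamma(t)/t$. So $\|Gx\|\ge|x^*Gx|\ge x^*\Gamma(t)x/t$ for every unit vector $x\in\mathbb C^q$. Hence
$$\|itI+Y^T\mathcal E(t)Y\|\le t\,\|\Gamma(t)^{-1}\|\qquad\text{for all }t>0 .$$
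Taking the imaginary part at $t=\mu$ gives $\|Y^T\Phi Y\|\le\xi$. Taking $t=1$ gives $\|Y^T\mathcal EY\|\le2\xi$.

The matrices $\Phi$, $\operatorname{Re}\mathcal E$ and $\operatorname{Im}\mathcal E$ depend only on $X$. Lemma 4(b) therefore gives
$$\operatorname{tr}\Phi+p\|\Phi\|+p\|\mathcal E\|\lesssim\mathbb E[\xi\mid X].$$
By Jensen's inequality, it remains to prove $\mathbb E_\alpha\xi\lesssim s/p$.

The law of $W_+$ is invariant under orthogonal conjugation. Randomizing the choice of eigenbasis, we may write $W_+=ODO^T$. Here $D$ is diagonal and ordered by increasing modulus, and $O$ is Haar distributed and independent of $D$. Since $W_+-(W\oplus0)$ has rank at most $2q$,
$$\eta:=\sigma_{r+2q}(W_+)\le\sigma_r(W).\tag{9}$$

*Case $p\ge3$.* Let $d=p-q+1$. The first $d$ entries of $D$ have modulus at most $\eta$. Let $P$ be the projector onto the corresponding eigenvectors. By (9), $\eta/\mu\le\max\{1,\eta\}$. Hence
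$$\xi\le(2+\eta^2)\,\|(J^TPJ)^{-1}\| .$$
Theorem 3, with rank $r+2q-1$ and $s+q$ columns, gives $\mathbb E_k\eta\lesssim_kd/(2q)+1\lesssim1$.

The frame $O^TJ$ is distributed as $Z(Z^TZ)^{-1/2}$, where $Z$ is $(s+q)\times q$ Gaussian. Split $Z$ into its first $d$ rows $Z_1$ and the remaining rows $Z_2$. Then $\|(J^TPJ)^{-1}\|$ is distributed as
$$\max_{x\neq0}\frac{\|Zx\|^2}{\|Z_1x\|^2}\le1+\|Z_2\|^2\|Z_1^\dagger\|^2 .$$
Since $d\le p$ and $d-q+1\ge\max\{3,p/3\}$, (G2) gives $\mathbb E_{4/3}\|Z_1^\dagger\|^2\lesssim1/p$. Also $\mathbb E_k\|Z_2\|^2\lesssim_ks$. Hölder's inequality gives $\mathbb E_\alpha\xi\lesssim s/p$.

*Case $p=2$.* Now $q=1$ and $J$ is a unit vector. Write $O^TJ=g/\|g\|$, where $g$ is a Gaussian vector independent of $D$. Put $t=\sigma_r(W)$ and $\beta=\sigma_{r+1}(W_+)=|D_{33}|>0$. Theorem 3 gives $\mathbb E_k\beta\lesssim_k1$. Define
$$R_0=\operatorname{diag}(0,0,D_{33}^{-1},D_{44}^{-1},\dots),\qquad R=OR_0O^T,\qquad\psi=\frac{|g^TR_0g|}{\|R_0g\|}.$$
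We claim that
$$\xi\le\frac{5(1+\beta^2)\|g\|^2}{\zeta^2},\qquad\text{where}\quad\zeta=\big(g_1^2+g_2^2+\min\{g_3^2,\psi^2\}\big)^{1/2}.\tag{10}$$

If $t\ge\beta/2$, then $\beta/\mu\le\max\{2,\beta\}$. Keeping only the first three eigenvalues in $\Gamma(\mu)$ proves (10).

Suppose $t<\beta/2$. The matrix $W$ has three eigenvalues of modulus at most $t$. In the span of their eigenvectors, padded with a zero, choose a unit vector $v$ orthogonal to the first two columns of $O$. Then $v\perp J$, and $W_+v=\gamma J+\delta$ with $\gamma\in\mathbb R$ and $\|\delta\|\le t$. Applying $R$ gives
$$v=\gamma RJ+R\delta .$$
Since $\|R\delta\|\le t/\beta\le1/2$, we get $|\gamma|\|RJ\|\ge1/2$. Since $J^Tv=0$, we get $|\gamma||J^TRJ|\le t\|RJ\|$. Together these give
$$2t\|RJ\|\ge\frac{|J^TRJ|}{\|RJ\|}=\frac{\psi}{\|g\|}.$$
By (9), the first two entries of $D$ have modulus at most $t$. All the others exceed $2t$ in modulus. So
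$$\Gamma(t)\ge\frac{g_1^2+g_2^2}{2\|g\|^2}+\frac45t^2\|RJ\|^2\ge\frac{\zeta^2}{5\|g\|^2}.$$
Finally, $\Gamma(\mu)\ge(\mu/t)^2\Gamma(t)\ge\Gamma(t)/(1+\beta^2)$. This proves (10).

Condition on $D$, and let $0<\varepsilon\le1$. We have $\mathbb E_2(g^TR_0g)\ge\|R_0\|_F$. So (G3) and Markov's inequality give
$$\mathbb P(\psi\le\varepsilon)\le\mathbb P\big(|g^TR_0g|\le\varepsilon^{4/5}\|R_0\|_F\big)+\mathbb P\big(\|R_0g\|\ge\varepsilon^{-1/5}\|R_0\|_F\big)\lesssim\varepsilon^{2/5}.$$
(Sharper estimates for this ratio appear in [12].) The pair $(g_3,\psi)$ is independent of $(g_1,g_2)$, so $\mathbb P(\zeta\le\varepsilon)\lesssim\varepsilon^{12/5}$. Hence $\zeta^{-2}$ has bounded moments of each order below $6/5$. Hölder's inequality in (10) gives $\mathbb E_\alpha\xi\lesssim s$. ∎

### 4.3 The nuclear norm of the shifted error

**Lemma 9.** $\mathbb E\|\mathcal E\|_*\lesssim s/p$.

*Proof.* Put $p_l=2^lp$ and $s_l=r+p_l$. Extend $X$ by independent Gaussian columns, and let $\mathcal E_l$ be the matrix $\mathcal E$ formed from the first $s_l$ columns. Proposition 8 gives $\mathbb E\|\mathcal E_l\|\lesssim s_l/p_l^2$.

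If $Y$ holds the next $p_l$ columns, block elimination gives
$$\mathcal E_l-\mathcal E_{l+1}=\mathcal E_lY(iI+Y^T\mathcal E_lY)^{-1}Y^T\mathcal E_l ,$$
which has rank at most $p_l$. Let $L\ge0$ be the least index with $p_L\ge r$. For $l<L$ we have $s_{l+1}\le3r$, and so
$$\mathbb E\|\mathcal E_l-\mathcal E_{l+1}\|_*\le p_l\,\mathbb E\big(\|\mathcal E_l\|+\|\mathcal E_{l+1}\|\big)\lesssim r/p_l .$$
These terms sum to $O(r/p)$.

The matrix $\mathcal E_L$ differs from $A-[A]_r$ by a matrix of rank at most $r+s_L$. Hence $\|\mathcal E_L\|_*\le(r+s_L)\|\mathcal E_L\|+1$. Its expectation is $O(1)$, because $s_L\le2p_L$. The triangle inequality finishes the proof. ∎

Insert Proposition 8, Lemma 9, Theorem 3 and (8) into Lemma 7. For the products, use Hölder's inequality with exponents $11/10$ and $11$. This gives
$$\mathbb E\|A-N_r\|\lesssim\frac s{p^2}(1+p\sigma_{r+1}),\qquad\mathbb E\|A-N_r\|_*\lesssim\frac sp .$$
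The first bound is (3). The second proves (2) for $s\le100r$.

## 5. Large sketches

Let $s>100r$ and $\varepsilon=\sqrt{r/s}$, and keep $\tau_r=1$. To complete the proof of (2), we show that $\mathbb E\|A-N_r\|_*\le1+C\varepsilon$. The idea is that, after a congruence close to the identity, $A$ is close to an isometric copy of $W/s$.

**Step 1: the congruence.** Let $\Omega=X/\sqrt s$, with rows $\omega_j$, and let $V=\Omega^TA\Omega=W/s$. Apply Gram–Schmidt to $\omega_1,\dots,\omega_s$ to obtain $o_1,\dots,o_s$, and set $o_j=0$ for $j>s$. Let $U$ be the $n\times s$ matrix with rows $o_j$. Then $U^TU=I$, and $UU^T$ projects onto the first $s$ coordinates.

The first $2r$ rows of $\Omega$ equal $L$ times the first $2r$ rows of $U$, for a $2r\times2r$ triangular matrix $L$. This matrix has the same singular values as that block of $\Omega$. Put $T=L\oplus I$ and $\kappa=\max\{\|T\|,\|T^{-1}\|\}\ge1$. We have $\|L^{-1}\|-1=\|L^{-1}\|(1-\sigma_{2r}(L))$ and $s-2r>98$. So (G2) and the Cauchy–Schwarz inequality give
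$$\mathbb E_{12}(\kappa-1)\lesssim\varepsilon.\tag{11}$$

Put
$$A'=T^TAT,\qquad D=T^{-1}\Omega-U,\qquad F=A'(U+D)=T^TA\Omega .$$
Then $V=(U+D)^TA'(U+D)$ and $T^TN_rT=F[V]_r^\dagger F^T$. The first $2r$ rows of $D$ vanish, and its other rows are $\omega_j-o_j$.

**Step 2: Frobenius estimates.** Let $A_2$ be the part of $A$ with indices $2r<j\le s$, and $A_3$ the part with indices $j>s$. Put $B=UVU^T$. Since $A'$ commutes with $UU^T$,
$$\begin{aligned}\Delta&:=V-U^TA'U=D^TA_2\Omega+U^TA_2D+\Omega^TA_3\Omega,\\ R&:=F-UV=(A_2+A_3)D-U\Delta,\\ A'-B&=A_3-U\Delta U^T .\end{aligned}$$

For $j\le s$, the variable $\|\omega_j-o_j\|^2$ is distributed as $\chi^2_{j-1}/s+(\chi_{s-j+1}/\sqrt s-1)^2$. For $j>s$ it is distributed as $\chi_s^2/s$. In both cases $\mathbb E_k\|\omega_j-o_j\|^2\lesssim_kj/s$.

For $j>2r$ we have $j\sigma_j\le2$. Hence $\|A_3\|_F^2\le2/s$, and by Minkowski's inequality
$$\mathbb E_k\|(A_2+A_3)D\|_F^2\lesssim_k\sum_{j>2r}\frac{j\sigma_j^2}s\le\frac2s .$$
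The same bound holds for $A_2D$. A direct computation gives
$$\mathbb E\|\Omega^TA_3\Omega\|_F^2=\frac{(\operatorname{tr}A_3)^2}s+\Big(1+\frac1s\Big)\|A_3\|_F^2\lesssim\frac1s,$$
and (G3) extends this to higher moments. The term $D^TA_2\Omega$ involves only the first $s$ rows of $\Omega$, whose spectral norm has bounded moments. Therefore $\mathbb E_k\|\Delta\|_F\lesssim_ks^{-1/2}$, and
$$\mathbb E_k\|A'-B\|_F+\mathbb E_k\|R\|_F\lesssim_ks^{-1/2}.\tag{12}$$

**Step 3: conclusion.** Let $P=V[V]_r^\dagger$, an orthogonal projector of rank $r$. Substituting $F=UV+R$ gives
$$T^TN_rT=U[V]_rU^T+RPU^T+F[V]_r^\dagger R^T .$$
The first term is $[B]_r$, and each of the others has rank at most $r$. Lemma 7 gives $\|F[V]_r^\dagger\|\le\kappa\sqrt{2s\|\Phi\|}$. Also $\tau_r(A')\le\kappa^2$. Apply Lemma 5 to $A'$ and $B$, and then undo the congruence:
$$\|A-N_r\|_*\le\kappa^2\Big(\kappa^2+4\sqrt r\,\|A'-B\|_F+\sqrt r\,\|R\|_F\big(1+\kappa\sqrt{2s\|\Phi\|}\big)\Big).$$
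Proposition 8 gives $\mathbb E\,s\|\Phi\|\lesssim1$. By (11), (12) and Hölder's inequality, the right side has expectation at most $1+C\varepsilon$. Since $\varepsilon\le\sqrt{rs}/p$, this proves (2). ∎

## 6. Lower bounds

For psd $A$, the SVD of $A^{1/2}X$ shows that
$$N_r=A^{1/2}PA^{1/2},\tag{13}$$
where $P$ projects onto the top $r$ eigenvectors of $A^{1/2}XX^TA^{1/2}$. In particular, $0\preceq N_r\preceq N_s\preceq A$.

### 6.1 An excess of order $r/p$

This two-level example follows Witten and Candès [13] and Epperly and Webber [5]. We include the argument to cover $p\le1$.

Take $A=LI_r\oplus d^{-1}I_d$ with $L\ge1$, so $\tau_r=1$. Let $X_1$ be the first $r$ rows of $X$. By (13), the lower right block of $A-N_s$ has trace at least $1-s/d$.

As $d\to\infty$, $W\to LX_1^TX_1+I$ almost surely. So the upper left block of $A-N_s$ tends to $(L^{-1}I+X_1X_1^T)^{-1}$. Apply Fatou's lemma, and then let $L\to\infty$. This gives
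$$\sup_{A\succeq0}\frac{\mathbb E\operatorname{tr}(A-N_s)}{\tau_r}\ge1+\mathbb E\operatorname{tr}(X_1X_1^T)^{-1}=1+r\,\mathbb E\frac1{\chi^2_{p+1}}.\tag{14}$$
The right side is $1+r/(p-1)$ for $p\ge2$, and is infinite for $p\le1$. Since $N_r\preceq N_s$, this proves the lower bound in Theorem 1 when $p\le1$ or $s\le2r$.

### 6.2 An excess of order $\sqrt{r/s}$

Let $s\ge2r$, $\varepsilon=\sqrt{r/s}$ and $n=2r$. Let $P_0$ project onto the first $r$ coordinates. Take $A=(I+\gamma P_0)^2$ with $\gamma=c_0\varepsilon$, where $c_0\le1$ is a small constant. Then $\tau_r=r$, and by (13),
$$\|A-N_r\|_*=\operatorname{tr}A(I-P)\ge r+2\gamma\operatorname{tr}P_0(I-P)=r+\gamma\|P-P_0\|_F^2.\tag{15}$$
We show that $\mathbb E\|P-P_0\|_F^2\gtrsim r$.

Put $S=XX^T/s-I$ and $M=A^{1/2}(I+S)A^{1/2}$. Let $S_o$ be the off-diagonal part of $S$. By direct computation, (G2) and (G3),
$$\mathbb ES=0,\qquad\mathbb E\|S\|\lesssim\varepsilon,\qquad\mathbb E\|S\|_F^2\lesssim r\varepsilon^2,\qquad(\mathbb E\|S_o\|_F)^2\gtrsim r\varepsilon^2 .$$

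Let $P_S$ project onto eigenvectors for the $r$ algebraically largest eigenvalues of $S$, and let $b$ be the $r$th largest eigenvalue. Then
$$2\operatorname{tr}P_SS-\operatorname{tr}S=\|S-bI\|_*\ge\frac{\|S-bI\|_F^2}{\|S-bI\|}\ge\frac{\|S_o\|_F^2}{2\|S\|}.$$
By Cauchy–Schwarz, $\mathbb E\operatorname{tr}P_SS\gtrsim(\mathbb E\|S_o\|_F)^2/\mathbb E\|S\|\gtrsim r\varepsilon$. Also $\|M-I-S\|\le3\gamma\|I+S\|$. So, for $c_0$ small enough,
$$\mathbb E\operatorname{tr}(P_S-P_0)M\ge\mathbb E\operatorname{tr}P_SS-C\gamma r\gtrsim r\varepsilon .$$

On the other hand, $P$ maximizes $\operatorname{tr}PM$ among rank-$r$ orthogonal projectors, and $\operatorname{tr}(P-P_0)A\le0$. Hence
$$\operatorname{tr}(P_S-P_0)M\le\operatorname{tr}(P-P_0)M\le\operatorname{tr}(P-P_0)A^{1/2}SA^{1/2}\le4\|P-P_0\|_F\|S\|_F .$$
Taking expectations and using Cauchy–Schwarz gives $\mathbb E\|P-P_0\|_F^2\gtrsim r$.

By (15), $\mathbb E\|A-N_r\|_*\ge(1+c\varepsilon)\tau_r$. Since $\varepsilon\ge\sqrt{rs}/(2p)$, the proof of Theorem 1 is complete. ∎

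## 7. Proof of Theorem 2

We have $s-r_2\ge\max\{2,p_1/2\}$ and $r_2-r_1+1\ge p_1/2$. The second inequality gives $\sigma_{r_2+1}\le2\tau_{r_1}/p_1$. Theorem 1 at rank $r_2$ therefore yields
$$\mathbb E\|A-N_{r_2}\|\lesssim\frac s{p_1^2}\tau_{r_1},\qquad\mathbb E\|A-N_{r_2}\|_*\lesssim\frac s{p_1}\tau_{r_1}.$$
Lemma 5, with $M=A$ and $B=N_{r_2}$, gives the nuclear bound. Weyl's inequality gives $\|A-\widehat A\|\le\sigma_{r+1}+2\|A-N_{r_2}\|$, and hence the spectral bound.

For $r_1=r$, note that $(s/p)\min\{1,r/p\}\le2r/p$. For psd $A$ we have $\widehat A\preceq N_{r_2}\preceq N_s\preceq A$. So (14) shows that the worst-case ratio is at least $1+r/(p-1)$. ∎
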